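# CONNECTIVE TOPOLOGICAL JACOBI FORMS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We construct a graded $E_2$-ring spectrum $\mathrm{tjF}_*$ of topological weak Jacobi forms and a stable version $\mathrm{tjF}_\infty$, which is an $E_\infty$-ring spectrum. This confirms a conjecture of Bauer and Meier. In the grading by weight, the integer index part of $\mathrm{tjF}_*$ is $E_\infty$, while the whole ring is $E_\infty$ away from $2$ and not even $E_3$ at $2$.

## Contents

1. Definitions and main results
2. The spectral Tate curve
3. Constructing $\mathrm{tjF}_m$ via semifree equivariant spectra
4. The descent spectral sequence
5. Commutativity

Jacobi forms enter topology as the values of the two-variable elliptic genus. Bauer and Meier [BM25] refined them to a graded $E_2$-ring spectrum $\mathrm{TJF}_*$ and proved that $\mathrm{TJF}_m\simeq \mathrm{TMF}\wedge P^m$ for explicit finite spectra $P^m$. Lin and Yamashita [LY24] lifted the elliptic genus to these spectra, and Tominaga [Tom26] has since determined their $2$-primary descent spectral sequences.

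The spectra $\mathrm{TJF}_m$ allow poles at the cusp, which elliptic genera do not have. The natural target of the genus is therefore $\mathrm{tjF}_m=\mathrm{tmf}\wedge P^m$, the analogue of *weak* Jacobi forms. Indeed, Bauer and Yamashita [BY26] lift the genus to a map $\mathrm{MSU}\to\mathrm{tjF}_\infty$ that is surjective in homotopy. In both [BM25] and [BY26], however, the connective spectra are only tmf-modules. The spectrum $P^\infty$ is not a ring spectrum, and the existence of a multiplication on $\mathrm{tjF}_*$ or $\mathrm{tjF}_\infty$ is left as a conjecture in [BM25, Remark 1.8 and Section 4].

We prove this conjecture, including the predicted form of the descent spectral sequence. The periodic ring spectra and their identification with $\mathrm{TMF}\wedge P^m$ are recovered by inverting $\Delta^{24}$. We also determine how commutative the multiplication is in the grading by weight, a question raised in [BM25, Remark 3.6].

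## 1. Definitions and main results

Let $T$ be the circle group and $\rho$ its tautological representation. Let $\mathcal E^{\rm or}\to\mathcal M^{\rm or}_{\rm ell}$ be the universal oriented elliptic curve [Lur18], with identity section $e$, and let $\mathrm{TMF}_T$ be the associated genuine $T$-spectrum [GM23]. By definition,
$$\mathrm{TJF}_m=\Gamma\,\mathcal O_{\mathcal E^{\rm or}}(me)\simeq(\mathrm{TMF}_T\wedge S^{m\rho})^T,\qquad \mathrm{TJF}_\infty=\operatorname{colim}_m\mathrm{TJF}_m .$$
For $1\le m\le\infty$, let $P^m$ be the cofiber of the reduced transfer $\Sigma\mathbf CP^{m-1}\to S^0$, and put $P^0=S^0\vee S^1$.

On the algebraic side, let $p\colon\mathcal W\to\mathcal M_{\rm Weier}$ be the universal Weierstrass curve, including its nodal and cuspidal fibers.

**Definition** ([BM25, Section 4]). The rings of *derived weak Jacobi forms* are given by
$$\mathrm{djF}_{2n-s,s,m}=H^s(\mathcal W,p^*\omega^n\otimes\mathcal O(me)),\qquad \mathrm{djF}_{2n-s,s,\infty}=H^s(\mathcal W-e,p^*\omega^n).$$

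**Theorem 1.1** (Theorems 3.8 and 4.3). *There exist a graded $E_2$-tmf-algebra $\mathrm{tjF}_*=(\mathrm{tjF}_m)_{m\ge0}$, a class $a\in\pi_0\mathrm{tjF}_1$, and an $E_\infty$-tmf-algebra $\mathrm{tjF}_\infty\simeq\operatorname{colim}(\mathrm{tjF}_0\xrightarrow{a}\mathrm{tjF}_1\xrightarrow{a}\cdots)$ with the following properties.*

1. *For $0\le m\le\infty$, there are equivalences of tmf-modules $\mathrm{tjF}_m\simeq\mathrm{tmf}\wedge P^m$, under which $a$ is induced by $P^m\to P^{m+1}$.*
2. *We have $\mathrm{TMF}\wedge_{\rm tmf}\mathrm{tjF}_*\simeq\mathrm{TJF}_*$ as graded $E_2$-algebras and $\mathrm{TMF}\wedge_{\rm tmf}\mathrm{tjF}_\infty\simeq\mathrm{TJF}_\infty$ as $E_\infty$-algebras.*
3. *There are multiplicative spectral sequences converging to $\pi_*\mathrm{tjF}_*$ and $\pi_*\mathrm{tjF}_\infty$ whose $E_2$-terms are the rings $\mathrm{djF}_{*,*,*}$ and $\mathrm{djF}_{*,*,\infty}$.*

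To pass to the grading by weight, put
$$\mathrm{tjF}'_m=\Sigma^{-2m}\mathrm{tjF}_m,\qquad \mathrm{TJF}'_m=\Sigma^{-2m}\mathrm{TJF}_m .$$
Then $\pi_{2k}\mathrm{tjF}'_m$ corresponds to weak Jacobi forms of weight $k$ and index $m/2$. These graded spectra inherit a multiplication up to homotopy. An *$E_n$-refinement* is an $E_n$-structure inducing it.

**Theorem 1.2** (Section 5.3).

1. *The integer index part $(\mathrm{tjF}'_{2m})_{m\ge0}$ refines to a graded $E_\infty$-tmf-algebra.*
2. *The whole ring $\mathrm{tjF}'_*[\frac12]$ refines to a graded $E_\infty$-$\mathrm{tmf}[\frac12]$-algebra.*

One cannot drop both restrictions.

**Theorem 1.3** (Section 5.4).

1. *Neither $\bigoplus_m\mathrm{tjF}'_m$ nor $\bigoplus_m\mathrm{TJF}'_m$ has an $E_3$-refinement, even after localization at $2$.*
2. *For no integer $j$ is there an $E_3$-monoidal functor $\mathbf Z\to\mathrm{QCoh}(\mathcal E^{\rm or})$ sending $1$ to $\Sigma^j\mathcal O_{\mathcal E^{\rm or}}(e)$.*

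Thus the $E_2$-structure of [BM25, Theorem 3.3] is optimal.

*Remark* 1.4. An unpublished result of Meier, reported in [BY26, Remark 3.1], gives an $E_\infty$-structure on periodic topological Jacobi forms in the grading by weight. We therefore claim no priority for the periodic analogue of Theorem 1.2. We need it as an input and prove it in Proposition 5.1. The statement in [BY26] is printed with a sum over all $m$. By Theorem 1.3, it must be read with $m$ even, like the statement preceding it there, or with $2$ inverted.

The construction has two steps. We first extend the part of $T$-equivariant TMF that sees only free orbits and fixed points over the cusp. We then take the connective cover of this equivariant ring *before* twisting it by representation spheres. In this way no spectral version of the cuspidal cubic is needed.

## 2. The spectral Tate curve

The goal of this section is to lift the Tate curve, with its nodal fiber, to the sphere spectrum. We use the toric method of Raynaud and Mumford [DR73, VII], [Mum72], whose spectral version was sketched by Lurie [Lur09, Section 4.3]. Davies and Linskens [DL25] construct an oriented Tate curve over $\mathrm{KU}((q))$ by another method, and they mention work in progress of Smits on the toric approach. We give a construction here because the nodal fiber is essential for us.

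For an $E_\infty$-ring $R$, let $R[q]/q^n$ be the smash product of $R$ with the pointed monoid $\{0,1,q,\dots,q^{n-1}\}$. Put $R[[q]]=\lim_nR[q]/q^n$ and $R((q))=R[[q]][q^{-1}]$. Write $\mathrm{Var}(A)$ for the $\infty$-category of proper flat spectral algebraic spaces over $A$. The following is a case of spectral formal GAGA [Lur11, Sections 5.3–5.4].

**Lemma 2.1.** *Let $R$ be the sphere $\mathbf S$ or $\mathrm{ku}$. The functor $\mathrm{Var}(R[[q]])\to\lim_n\mathrm{Var}(R[q]/q^n)$ is fully faithful. Its essential image contains every system whose underlying classical system comes from a proper $\mathbf Z[[q]]$-scheme.*

*Proof.* With $\mathbf Z$ in place of $R$, this follows from Grothendieck's existence theorem and the local criterion for flatness. Since $\mathrm{Var}$ takes Postnikov towers to limits, it suffices to pass from $\tau_{\le k}R$ to $\tau_{\le k+1}R$.

Put $I=\pi_{k+1}R[[q]]$. By deformation theory [SAG, Section 19.4], the lifts of an object $Y$ are the nullhomotopies of a natural map $L_Y\to\Sigma^{k+3}\mathcal O_Y\otimes I$, where $L_Y$ is the relative cotangent complex. Likewise, the lifts of a morphism $h\colon Y\to Y'$ are the nullhomotopies of a natural map $h^*L_{Y'}\to\Sigma^{k+2}\mathcal O_Y\otimes I$. Working modulo $q^n$ reduces the two mapping spectra modulo $q^n$. Their homotopy groups are finitely generated over $\mathbf Z[[q]]$, because $Y$ is proper and the cotangent complexes are almost perfect. So the mapping spectra are $q$-complete, and the spaces of lifts on the two sides agree. $\square$

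**Theorem 2.2.** *There are $X\in\mathrm{Var}(\mathbf S[[q]])$, a $C_2$-action on $X$, and a map $f\colon BT\to X(\mathrm{ku}[[q]])$ with the following properties.*

1. *The underlying scheme of $X$ is the Tate cubic over $\mathbf Z[[q]]$, on which $C_2$ acts by inversion. The map $f$ sends the base point to a lift of the identity section $e$.*
2. *The map $f$ identifies the completion of the Tate cubic along $e$ with $\operatorname{Spf}\mathrm{KU}[[q]]^0(BT)$.*
3. *$X[q^{-1}]$ is a strict elliptic curve, and $f$ underlies an orientation of its base change to $\mathrm{KU}((q))$.*
4. *Let $C_2$ act simultaneously on $X$ and, by complex conjugation, on $\mathrm{ku}$. Then $f$, the group structure and the orientation are coherently invariant.*

*Proof.* To obtain the group structure, we construct models for all powers of $X$ at once. Let $\mathcal J$ be the category of pairs $(M,D)$, where $M$ is a lattice and $D=-D\subset M$ is a finite subset containing a basis. Morphisms are homomorphisms preserving the subsets.

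*Step 1: Toric models.* Subdivide $\mathbf R^D$ into unit cubes. A *cell* is the preimage of a closed face under the embedding $M^\vee_{\mathbf R}\to\mathbf R^D$; we allow the empty cell. The cells form an $M^\vee$-periodic decomposition of $M^\vee_{\mathbf R}$ into bounded rational polytopes. To a cell $\sigma$ attach the finitely generated monoid
$$Q_\sigma=\{(\mu,j)\in M\times\mathbf Z\mid \langle \mu,x\rangle+j\ge0\text{ for all }x\in\sigma\},\qquad q=(0,1).$$
Passing to a face inverts an element. Hence the $\operatorname{Spec}\mathbf S[Q_\sigma]$ glue to a spectral toric scheme $\widetilde Y(M,D)$, flat over $\mathbf S[q]$, on which $M^\vee$ acts by translation. It is contravariant in $(M,D)$, together with this action. All coherences come from strict diagrams of monoids.

Modulo $q$, the torus orbits are indexed by the nonempty cells, which $M^\vee$ permutes freely. Therefore
$$Y_n(M,D)=\bigl(\widetilde Y(M,D)\otimes_{\mathbf S[q]}\mathbf S[q]/q^n\bigr)/M^\vee$$
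is a flat spectral algebraic space over $\mathbf S[q]/q^n$. The classical system underlying $X_n=Y_n(\mathbf Z,\{\pm1\})$ is the formal Tate curve, which is algebraized by the Tate cubic [DR73, VII.1]. If $D$ consists of a basis and its negative, then $Y_n(M,D)$ is the corresponding power of $X_n$.

*Step 2: Algebraization.* We claim that $Y_n(M,D)\to X_n^D$ is finite on underlying classical spaces. In the toric covers, the preimage of the chart of a face $c\subset\mathbf R^D$ is the chart of $\sigma=c\cap M^\vee_{\mathbf R}$. By duality of polyhedral cones, the image of $Q_c$ spans the same cone as $Q_\sigma$, so this map of charts is finite.

The pullback of $Y_n(M,D)$ to the toric cover of $X_n^D$ is a disjoint union of translates of $\widetilde Y(M,D)/q^n$, indexed by $z\in\mathbf Z^D/M^\vee$. Only those $z$ for which $z+M^\vee_{\mathbf R}$ meets $c$ contribute over the chart of $c$. There are finitely many, since $c$ and $M^\vee_{\mathbf R}/M^\vee$ are compact. This proves the claim.

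By Grothendieck's existence theorem, the classical system comes from a scheme finite over a power of the Tate cubic. Lemma 2.1 now provides a functor $Y\colon\mathcal J^{\rm op}\to\mathrm{Var}(\mathbf S[[q]])$. Put $X=Y(\mathbf Z,\{\pm1\})$.

*Step 3: The group structure.* For $D\subset D'$, we show that $Y'=Y(M,D')\to Y=Y(M,D)$ is an equivalence after inverting $q$. By flatness, we may pass to classical schemes.

Let $B$ be the completed local ring of $Y$ at a closed point. This point lies over $q=0$, so $B$ is also a completed local ring of $\widetilde Y$. The toric map $\widetilde Y'\to\widetilde Y$ comes from a subdivision. It is therefore proper, and it is an isomorphism where $q$ is invertible. The proper $B$-schemes $Y'\times_Y\operatorname{Spec}B$ and $\widetilde Y'\times_{\widetilde Y}\operatorname{Spec}B$ have the same formal completion, so they are isomorphic. Thus $Y'\to Y$ is an isomorphism over $B[q^{-1}]$. Every point of $Y$ specializes to a closed point, and the assertion follows by flat descent.

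Let $E$ be the right Kan extension of $Y[q^{-1}]$ along the forgetful functor $\mathcal J^{\rm op}\to\mathrm{Lat}^{\rm op}$. For any $(M',D')$ and $h\colon M'\to M$, the admissible subsets $D\supset h(D')$ form a directed poset. By cofinality, $E(M)$ is the limit of the $Y(M,D)[q^{-1}]$ over $D$ alone, and so it is equivalent to each of them. Choosing for $D$ a basis and its negative shows that $E$ preserves products. Hence $E$ is an abelian group object with underlying object $X[q^{-1}]$, that is, a strict elliptic curve.

*Step 4: The orientation.* The inclusion of complex lines into vector spaces gives an $E_\infty$-map $K(\mathbf Z,2)\to GL_1\mathrm{ku}$, equivariant for complex conjugation. The chart of the cell $\{0\}$ is $\operatorname{Spec}\mathbf S[M][q]$. Using Lemma 2.1 for the last equivalence, we get maps
$$K(M^\vee,2)\to\mathrm{Map}_{E_\infty}(\mathbf S[M],\mathrm{ku})\to\lim_nY_n(M,D)(\mathrm{ku}[q]/q^n)\simeq Y(M,D)(\mathrm{ku}[[q]]),$$
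natural in $(M,D)$. For $(\mathbf Z,\{\pm1\})$ this defines $f$. After inverting $q$, the whole transformation is a map of abelian group objects $K(\mathbf Z,2)\to E(\mathrm{ku}((q)))$, that is, a preorientation.

The chart of $\{0\}$ identifies the formal group of the Tate cubic with $\widehat{\mathbf G}_m$. Modulo every $q^n$, the map $f$ pulls the coordinate of $\mathbf G_m$ back to the class of the tautological line bundle. This proves (2). By [Lur18, Proposition 4.3.23], it also proves (3).

Finally, $-1$ is an automorphism of order two of the identity functors of $\mathcal J$ and $\mathrm{Lat}$. It therefore acts on all functors and transformations above, and it defines the action in (1). Complex conjugation gives a second, commuting action. Both act by $-1$ on $K(\mathbf Z,2)$, whose automorphism space as an abelian group object, or as an $E_\infty$-group, is discrete. So the diagonal action on $K(\mathbf Z,2)$ is canonically trivial, which gives (4). $\square$

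We obtain a map $\operatorname{Spec}\mathrm{KU}((q))/C_2\to\mathcal M^{\rm or}_{\rm ell}$, and thus an $E_\infty$-map $\mathrm{TMF}\to\mathrm{KU}((q))^{hC_2}\simeq\mathrm{KO}((q))$. The next statement is the analogue for this map of [DL25, Corollary B].

**Proposition 2.3.** *There is an equivalence of $E_\infty$-rings $\mathrm{Tmf}\simeq\mathrm{TMF}\times_{\mathrm{KO}((q))}\mathrm{KO}[[q]]$.*

*Proof.* Let $U\to\overline{\mathcal M}_{\rm ell}$ be étale with $U$ affine, and put $V=U\times_{\overline{\mathcal M}_{\rm ell}}\operatorname{Spec}\mathbf Z[[q]]$. A superscript $\circ$ will denote the complement of the cusp. Inversion acts freely on the affine scheme $V$. The map $V/C_2\to U$ is flat and is an isomorphism over the cusp [DR73, VII.2]. Hence the sequences
$$0\to\Gamma(U,\omega^k)\to\Gamma(U^\circ,\omega^k)\oplus\Gamma(V/C_2,\omega^k)\to\Gamma(V^\circ/C_2,\omega^k)\to0$$
are exact.

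Let $K_U$ be the étale $\mathrm{KU}[[q]]$-algebra with $\pi_0K_U=\mathcal O(V)$. Define a sheaf by
$$U\mapsto\mathcal O_{\mathcal M^{\rm or}_{\rm ell}}(U^\circ)\times_{K_U[q^{-1}]^{hC_2}}K_U^{hC_2}.$$
By Galois descent and the exact sequences, its value on $U$ is even, with $\pi_{2k}=\Gamma(U,\omega^k)$. The identifications of formal groups over $U^\circ$ and over $V/C_2$ agree on $V^\circ/C_2$ by Theorem 2.2. They glue, by the same sequences applied to the coefficients of power series. The sheaf thus consists of natural elliptic cohomology theories. By [Dav21, Theorem A and Section 1], any such sheaf is equivalent to $\mathcal O^{\rm top}$, compatibly with these identifications. Now take global sections. $\square$

We use this model of Tmf from now on, with $\mathrm{tmf}=\tau_{\ge0}\mathrm{Tmf}$. The gap theorem (see [CDvN24]) gives $\pi_{-1}\mathrm{Tmf}=0$. Since $\mathrm{KO}((q))/\mathrm{KO}[[q]]$ is a sum of copies of KO, we also have $\pi_{-1}\mathrm{TMF}=0$.

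## 3. Constructing $\mathrm{tjF}_m$ via semifree equivariant spectra

In this section, we isolate the property of $\mathrm{TMF}_T$ that is responsible for the cell structure of $\mathrm{TJF}_m$, and we show that it survives gluing and connective covers.

### 3.1. Semifree spectra

For a spectrum $Y$ with $T$-action, there is a norm cofiber sequence $\Sigma Y_{hT}\to Y^{hT}\to Y^{tT}$, whose second map is a lax symmetric monoidal transformation [NS18, Section I.4]. We take the usual Tate square as a definition.

**Definition.** A *semifree spectrum* $Z$ consists of a spectrum $Z^e$ with $T$-action, a spectrum $\Phi Z$, and a map $\varphi\colon\Phi Z\to(Z^e)^{tT}$. Its *fixed points* are
$$Z^T=\Phi Z\times_{(Z^e)^{tT}}(Z^e)^{hT}.$$

Semifree spectra form a stable, presentably symmetric monoidal $\infty$-category $\mathrm{Sp}^{\rm sf}$. Colimits and smash products are formed componentwise, and a commutative algebra is a triple as above in $E_\infty$-rings. There is a natural cofiber sequence
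$$\Sigma(Z^e)_{hT}\xrightarrow{\rm tr}Z^T\to\Phi Z.\tag{3.1}$$
The functors $(-)^T$ and $(-)^e$ are corepresented by the unit and by $T_+=(\Sigma^\infty_+T,0,0)$. They preserve limits and, by (3.1), they preserve colimits and jointly detect equivalences.

For a complex vector space $V$, let $S^{V\otimes\rho}$ be the semifree spectrum with the indicated underlying spectrum, with $\Phi=\mathbf S$, and with $\varphi$ induced by $S^0\subset S^{V\otimes\rho}$. This inclusion has finite free cofiber, so it induces an equivalence on Tate constructions. It follows that $S^{V\otimes\rho}$ is invertible. The construction is symmetric monoidal in $V$ and so extends to $\mathbf Z\times BU$. As in [BM25, Theorem 3.3], following [Lur15], we precompose with the $E_2$-map
$$\mathbf Z\simeq\Omega^2BU(1)\to\Omega^2BU\simeq\mathbf Z\times BU.$$
For a commutative algebra $Z$, this makes
$$Z_m=(Z\wedge S^{m\rho})^T$$
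a graded $E_2$-algebra over $Z^T$. The map $S^0\to S^\rho$ gives a class $a\in\pi_0Z_1$. The colimit $Z_\infty$ along $a$ is the $E_\infty$-ring $\Phi Z$, because the underlying spectrum of $\operatorname{colim}S^{m\rho}$ is zero. Naturality of (3.1) gives compatible cofiber sequences
$$\Sigma(Z^e\wedge S(m\rho)_+)_{hT}\to Z^T\to Z_m,\tag{3.2}$$
whose first maps are the restrictions of $\mathrm{tr}$.

A genuine $T$-spectrum $G$ determines a semifree spectrum $\Psi G$, with $\Phi\Psi G=(G\wedge S^{\infty\rho})^T$ and with the same underlying spectrum and fixed points. The functor $\Psi$ is lax symmetric monoidal, and the monoidal comparison map $\Psi G\wedge S^{V\otimes\rho}\to\Psi(G\wedge S^{V\otimes\rho})$ is an equivalence on both components. Hence for $Z=\mathrm{TMF}^{\rm sf}:=\Psi\mathrm{TMF}_T$, the rings $Z_*$ and $Z_\infty$ are the $E_2$-ring $\mathrm{TJF}_*$ and the $E_\infty$-ring $\mathrm{TJF}_\infty$.

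**Definition.** Let $R$ be an $E_\infty$-ring. A *genus one algebra over $R$* is a commutative algebra $Z$ in $\mathrm{Sp}^{\rm sf}$ with an $E_\infty$-map $i\colon R\to Z^T$ such that the composites $R\to Z^e$ and $R\to Z_1$ are equivalences.

The first condition trivializes the $T$-action on $Z^e$. By (3.2), the second then says that $(i,\mathrm{tr})\colon R\oplus\Sigma R\to Z^T$ is an equivalence, where $\mathrm{tr}$ is restricted to the bottom cell. By [GM23, Theorem 10.1], this holds for $\mathrm{TMF}^{\rm sf}$ over TMF.

**Lemma 3.3.**

1. *If $(R_\alpha,Z_\alpha)$ is a diagram of genus one algebras, then $\lim Z_\alpha$ has genus one over $\lim R_\alpha$.*
2. *Genus one algebras are stable under base change. Every map $(R,Z)\to(R',Z')$ between them induces an equivalence $R'\wedge_RZ\simeq Z'$.*
3. *If $Z$ has genus one over $R$ and $\pi_{-1}R=0$, then there is a genus one algebra $\tau_{\ge0}Z$ over $\tau_{\ge0}R$ with a map $(\tau_{\ge0}R,\tau_{\ge0}Z)\to(R,Z)$.*

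*Proof.* The functors $Z\mapsto Z^e$ and $Z\mapsto Z_1$ preserve limits and colimits and jointly detect equivalences. This gives (1) and (2).

For (3), consider the t-structure on $\mathrm{Sp}^{\rm sf}$ whose connective part is generated by the unit and $T_+$. Since $T_+\wedge T_+\simeq T_+\oplus\Sigma T_+$, connective objects are closed under smash products. So $\tau_{\ge0}Z\to Z$ is a map of commutative algebras.

The functors $(-)^T$ and $(-)^e$ are left t-exact, being corepresented by connective objects. They are right t-exact because they preserve colimits and, by (3.1), send both generators to connective spectra. Therefore
$$(\tau_{\ge0}Z)^e\simeq\tau_{\ge0}R,\qquad(\tau_{\ge0}Z)^T\simeq\tau_{\ge0}R\oplus\Sigma\tau_{\ge-1}R .$$
As $\pi_{-1}R=0$, naturality shows that $(i,\mathrm{tr})$ is an equivalence for $\tau_{\ge0}Z$. $\square$

The following theorem extends [BM25, Theorem 3.7] to all genus one algebras. The proof given there uses duality on the elliptic curve, which is not available over tmf.

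**Theorem 3.4.** *If $Z$ has genus one over $R$, then $Z_m\simeq R\wedge P^m$ as $R$-modules for $0\le m\le\infty$, compatibly with $a$.*

*Proof.* Consider $\mathrm{tr}\colon R\wedge\Sigma\mathbf CP^\infty_+\to Z^T\simeq R\oplus\Sigma R$. Its second component is a class $u\in R^0(\mathbf CP^\infty)$ that restricts to $1$ at the base point. So $u$ is a unit, and $u^{-1}$ defines a $T$-equivariant $R$-linear automorphism $\gamma$ of $R$ whose underlying map is homotopic to the identity. It induces compatible automorphisms of the first terms of (3.2). We may therefore compute the $Z_m$ from the restrictions of $\mathrm{tr}'=\mathrm{tr}\circ\Sigma\gamma_{hT}$ to the skeleta.

Split $\Sigma^\infty\mathbf CP^\infty_+$ into the base point $S^0$ and the fiber $\Sigma^\infty\mathbf CP^\infty$ of the collapse map. On the first summand, $\mathrm{tr}'$ is the inclusion of $\Sigma R$. The second component of $\mathrm{tr}'$ is the class $uu^{-1}=1$, which is the collapse map. Hence $\mathrm{tr}'$ sends the second summand into $R$.

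The restriction $\mathrm{res}\colon Z^T\to R^{hT}\to R$ is a retraction of $i$, so the resulting map $R\wedge\Sigma\mathbf CP^\infty\to R$ is given by $\mathrm{res}\circ\mathrm{tr}'$. By naturality of the norm,
$$\mathrm{res}\circ\mathrm{tr}'\simeq\gamma\circ\mathrm{res}\circ\mathrm{tr}\simeq\mathrm{res}\circ\mathrm{tr}.$$
The last map is $R$ smashed with the circle transfer $\Sigma\mathbf S_{hT}\to\mathbf S^{hT}\to\mathbf S$. Thus $\mathrm{tr}'$ is the direct sum of the identity of $\Sigma R$ and $R$ smashed with the reduced transfer. Restricting to skeleta and taking cofibers proves the theorem. $\square$

### 3.2. Genus one algebras from cubic curves

Let $C$ be a Weierstrass curve over a ring $\Lambda$, with formal parameter $t$ at $e$. Since $C-e$ is affine, the inclusion $\mathcal O(me)\subset\mathcal O(\infty e)$ gives
$$R\Gamma(C,\mathcal O(me))\simeq\operatorname{fib}\bigl(\Gamma(C-e,\mathcal O)\oplus t^{-m}\Lambda[[t]]\to\Lambda((t))\bigr).\tag{3.5}$$
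This is multiplicative in $m$ when the right side is viewed as a homotopy pullback. For $m=1$, both sides are $\Lambda$.

**Definition.** Let $R$ be an even $E_\infty$-ring with a unit in $\pi_2$ and with $\pi_0R$ Noetherian. An *oriented cubic* over $R$ is a flat spectral $R$-scheme $C$ with an $R$-map $f\colon BT\times\operatorname{Spec}R\to C$ satisfying two conditions. The underlying scheme, with the section $e$ given by the base point of $BT$, is a Weierstrass curve. Moreover, $f$ identifies its completion along $e$ with $\operatorname{Spf}R^0(BT)$.

**Lemma 3.6.** *An oriented cubic determines, functorially in $(R,C,f)$, a genus one algebra $Z(C)$ over $R$ with $\Phi Z(C)=\Gamma(C-e,\mathcal O)$, such that $\pi_*\varphi$ is Laurent expansion at $e$. If $C$ is an oriented elliptic curve with associated $T$-spectrum $R_T$, then naturally $Z(C)\simeq\Psi R_T$.*

*Proof.* For $W\subset C$ open, put $R_W=\mathcal O(e^{-1}W)$. The map $f$ induces maps of Zariski sheaves of $E_\infty$-rings
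$$\mathcal O(W)\to R_W^{hT}\to R_W^{tT}.$$
The last term is a sheaf because the space $C$ is Noetherian and the Tate construction is exact.

Suppose that $W$ is affine and that the ideal of $e$ on $W$ has a generator $t$. Then $\mathcal O(W-e)=\mathcal O(W)[t^{-1}]$, and $\pi_*R_W^{tT}=(\pi_*R_W)((t))$. Such $W$ form a basis closed under intersections. So there is a map of sheaves of $\mathcal O_C$-algebras $\mathcal O(W-e)\to R_W^{tT}$, unique up to contractible choice. Its global sections define $Z(C)$. Since $\pi_*(R\wedge S^{m\rho})^{hT}=t^{-m}(\pi_*R)[[t]]$, formula (3.5) gives $Z(C)_1\simeq R$.

For an oriented elliptic curve, [GM23, Sections 8–9] provides a symmetric monoidal left adjoint $L\colon\mathrm{Sp}_T\to\mathrm{QCoh}(C)$. It sends the dual of a finite pointed $T$-complex to its elliptic cohomology sheaf, and its right adjoint sends $\mathcal O_C$ to $R_T$. Applying the right adjoint to the direct image of $\mathcal O_W$ gives a sheaf $W\mapsto R_T(W)$ of commutative algebras with $(R_T(W)\wedge Y)^T=\Gamma(W,LY)$. Thus $\Psi R_T(W)$ has underlying ring $R_W$, fixed points $\mathcal O(W)$, and $\Phi=\mathcal O(W-e)$.

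By the construction of equivariant elliptic cohomology from the preorientation [GM23, Section 3], the free orbit with its automorphisms is sent to the family of sections $f$. So the map from fixed points to homotopy fixed points is the one induced by $f$. The uniqueness above now identifies $\Psi R_T$ with $Z(C)$. $\square$

### 3.3. The definition of $\mathrm{tjF}_m$

By Theorem 2.2, the base changes of $X$ to $\mathrm{KU}[[q]]$ and $\mathrm{KU}((q))$ are oriented cubics with $C_2$-action. Put
$$\mathrm{KO}[[q]]^{\rm sf}=Z(X_{\mathrm{KU}[[q]]})^{hC_2},\qquad\mathrm{KO}((q))^{\rm sf}=Z(X_{\mathrm{KU}((q))})^{hC_2}.$$
The classifying map of the oriented elliptic curve $X_{\mathrm{KU}((q))}$ induces a $C_2$-invariant map $\mathrm{TMF}_T\to\mathrm{KU}((q))_T$. By Lemma 3.6, we can therefore form
$$\mathrm{Tmf}^{\rm sf}=\mathrm{TMF}^{\rm sf}\times_{\mathrm{KO}((q))^{\rm sf}}\mathrm{KO}[[q]]^{\rm sf}.\tag{3.7}$$

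**Definition.** Let $\mathrm{tmf}^{\rm sf}=\tau_{\ge0}\mathrm{Tmf}^{\rm sf}$. The spectra of *topological weak Jacobi forms* are
$$\mathrm{tjF}_m=(\mathrm{tmf}^{\rm sf}\wedge S^{m\rho})^T,\qquad\mathrm{tjF}_\infty=\Phi\,\mathrm{tmf}^{\rm sf}.$$

**Theorem 3.8.** *The graded $E_2$-tmf-algebra $\mathrm{tjF}_*$ and the $E_\infty$-tmf-algebra $\mathrm{tjF}_\infty$ satisfy parts (1) and (2) of Theorem 1.1.*

*Proof.* By Lemma 3.3(1) and Proposition 2.3, $\mathrm{Tmf}^{\rm sf}$ has genus one over Tmf. By Lemma 3.3(3), $\mathrm{tmf}^{\rm sf}$ has genus one over tmf. Theorem 3.4 now gives (1).

By Lemma 3.3(2), the map of commutative algebras $\mathrm{TMF}\wedge_{\rm tmf}\mathrm{tmf}^{\rm sf}\to\mathrm{TMF}^{\rm sf}$ is an equivalence. This gives (2), since $(-)^T$ and $\Phi$ preserve colimits. $\square$

## 4. The descent spectral sequence

No cuspidal curve entered the construction. We now show that complex bordism nevertheless recovers all of $\mathcal W$ from $\mathrm{tmf}^{\rm sf}$.

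Put $A^s=\mathrm{tmf}\wedge\mathrm{MU}^{\wedge(s+1)}$. We use Mathew's computation of these rings [Mat16, Section 5, in particular Corollary 5.3]. They are even, $\Delta$ acts injectively on their homotopy, and
$$\operatorname{Spec}(\pi_*A^\bullet)/\mathbf G_m\simeq\mathcal M_{\rm Weier}\times_{\mathcal M_{\rm FG}}\operatorname{Spec}(\pi_*\mathrm{MU}^{\wedge(\bullet+1)})/\mathbf G_m .$$
Over $\overline{\mathcal M}_{\rm ell}$, this identification is the one induced by $\mathcal O^{\rm top}$. In particular, $\pi_*A^s$ carries a Weierstrass curve $W^s$ whose formal group is that of $A^s$, and $W^\bullet/\mathbf G_m$ is the Čech nerve of a flat cover of $\mathcal W$.

Let $Z^s=\mathrm{tmf}^{\rm sf}\wedge\mathrm{MU}^{\wedge(s+1)}$, a genus one algebra over $A^s$. Write $A_*=\pi_*A^s$ and choose a complex orientation $t$. Power series are understood in the graded sense.

**Lemma 4.1.** *The map $\pi_*\Phi Z^s\to\pi_*(A^s)^{tT}=A_*((t))$ is injective. Its image is $\Gamma(W^s-e,\mathcal O)$, embedded by Laurent expansion.*

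*Proof.* Let $B$ be either $\pi_*\Phi Z^s$ or $\Gamma(W^s-e,\mathcal O)$. In both cases there is an exact sequence
$$0\to A_*\to B\to A_*((t))/t^{-1}A_*[[t]]\to0.\tag{4.2}$$
In the first case, it follows from the pullback square defining $Z^s_1\simeq A^s$ and evenness. In the second, it follows from (3.5). In particular, $B$ embeds in $A_*((t))$.

Choose an affine étale cover $U\to\mathcal M_{\rm ell}$ on which $\omega$ is trivial, and put $A'=\mathcal O^{\rm top}(U)\wedge\mathrm{MU}^{\wedge(s+1)}$. Then $A'_*$ is faithfully flat over $A_*[\Delta^{-1}]$, so $A_*\to A'_*$ is flat and injective. The base change $B'=A'_*\otimes_{A_*}B$ satisfies the analogue of (4.2) and embeds in $A'_*((t))$.

We claim that $B=B'\cap A_*((t))$. Given an element of the right side, (4.2) lets us subtract an element of $B$ so that it lies in $t^{-1}A_*[[t]]$. By (4.2) for $B'$, it is then a constant, and so it belongs to $A_*$.

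It remains to see that both choices of $B$ give the same $B'$. Let $E_U$ be the oriented elliptic curve over $U$. By Lemmas 3.3(2) and 3.6,
$$A'\wedge_{A^s}Z^s\simeq Z(E_U)\wedge\mathrm{MU}^{\wedge(s+1)}.$$
So in both cases $B'$ is the coordinate ring of $E_U-e$, base changed to $A'_*$ and embedded by Laurent expansion. $\square$

**Theorem 4.3.** *There are strongly convergent multiplicative spectral sequences*
$$E_2=\mathrm{djF}_{*,*,*}\Rightarrow\pi_*\mathrm{tjF}_*,\qquad E_2=\mathrm{djF}_{*,*,\infty}\Rightarrow\pi_*\mathrm{tjF}_\infty .$$
*For $1\le m\le\infty$, they are the Adams–Novikov spectral sequences of the $\mathrm{tjF}_m$.*

*Proof.* By Lemma 4.1, the Adams–Novikov cobar complex of $\mathrm{tjF}_\infty$ is the cosimplicial ring $\Gamma(W^\bullet-e,\mathcal O)$. Its cohomology is $\mathrm{djF}_{*,*,\infty}$ by flat descent.

For finite $m$, we filter the fixed points of any semifree spectrum by
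$$F^nZ^T=\tau_{\ge2n}\Phi Z\times_{\tau_{\ge2n}((Z^e)^{tT})}\tau_{\ge2n}((Z^e)^{hT}).$$
This filtration is complete and lax symmetric monoidal in $Z$. Apply it to $Z^s\wedge S^{m\rho}$. All three corners are even. By Lemma 4.1 and (3.5), the $n$th graded piece is $\Sigma^{2n}$ of the degree $2n$ part of $R\Gamma(W^s,\mathcal O(me))$. This identification is cosimplicial and multiplicative, since it is obtained from an isomorphism between diagrams of discrete graded rings by taking homotopy pullbacks.

Both $\pi_*\Phi Z^s$ and $A_*((t))/t^{-m}A_*[[t]]$ vanish in negative degrees. Hence $F^nZ^s_m=Z^s_m=\mathrm{tjF}_m\wedge\mathrm{MU}^{\wedge(s+1)}$ for $n\le0$. As $\mathrm{tjF}_m$ is connective, totalizing gives a complete, exhaustive, multiplicative filtration of $\mathrm{tjF}_*$. By flat descent, its graded pieces are
$$\mathrm{gr}^n\,\mathrm{tjF}_m\simeq\Sigma^{2n}R\Gamma(\mathcal W,p^*\omega^n\otimes\mathcal O(me)).$$

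For $m\ge1$, the higher cohomology of $\mathcal O(me)$ on $W^s$ vanishes. Then $F^nZ_m^s=\tau_{\ge2n}Z^s_m$, and we obtain the Adams–Novikov spectral sequence. In particular, $\mathrm{djF}_{2n-s,s,m}=0$ for $s>n$. The same vanishing holds for $m=0$, by the corresponding vanishing for tmf and the isomorphisms $p_*\mathcal O\cong\mathcal O$ and $R^1p_*\mathcal O\cong\omega^{-1}$. Only finitely many graded pieces contribute to each stem, so convergence is strong. $\square$

This completes the proof of Theorem 1.1.

## 5. Commutativity

We express the existence of an $E_\infty$-structure through one obstruction class and show that this class has order two.

### 5.1. The obstruction class

The Picard spectrum of a stable symmetric monoidal $\infty$-category has $\tau_{\ge1}\mathrm{pic}\simeq\Sigma\,\mathrm{gl}_1\mathrm{End}(\mathbf 1)$. For an invertible object $L$, define
$$k(L)\colon H\mathbf Z\xrightarrow{L}H\pi_0\mathrm{pic}\to\Sigma^2\mathrm{gl}_1\mathrm{End}(\mathbf 1),$$
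where the second map is the Postnikov boundary map. The class $k(L)$ is additive in $L$ and natural for symmetric monoidal functors. It vanishes exactly when there is a symmetric monoidal functor out of $\mathbf Z$ sending $1$ to $L$.

Let $Z$ have genus one over $R$, and consider the invertible $Z$-module $\mathcal L=\Sigma^{-2}Z\wedge S^\rho$. The maps $i$ and $\mathrm{res}$ give a splitting
$$\mathrm{gl}_1Z^T\simeq\mathrm{gl}_1R\oplus g(Z),\qquad g(Z)=\operatorname{fib}(\mathrm{gl}_1Z^T\to\mathrm{gl}_1R).$$
The underlying $R$-module of $\mathcal L$ is trivial, so $k(\mathcal L)$ lies in $[H\mathbf Z,\Sigma^2g(Z)]$.

For the five algebras $Z=R^{\rm sf}$ of Section 3.3, write $g_R=g(Z)$ and $k_R=k(\mathcal L)$. In each case $\pi_{-1}R=0$, so
$$\pi_0g_R=0,\qquad\pi_ng_R\cong\pi_{n-1}R\quad(n\ge1).$$
In particular, $g_{\rm tmf}\simeq g_{\rm Tmf}$.

### 5.2. Smooth elliptic curves

We first treat the periodic case (see Remark 1.4). The equivalence $\mathrm{TMF}^{SU(2)}\simeq\mathrm{TMF}$ behind the argument is due to Gepner and Meier and is used in [LY24]. We prove it in the form we need.

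**Proposition 5.1.** *We have $2k_{\rm TMF}=0$.*

*Proof.* The shifts of the $\mathrm{TMF}_T$-modules $\mathrm{TMF}_T\wedge S^{m\rho}$ map symmetric monoidally both to $\mathrm{TMF}^{\rm sf}$-modules and to $\mathrm{QCoh}(\mathcal E^{\rm or})$. Both functors are equivalences on the endomorphisms $\mathrm{TJF}_0$ of the unit. It is therefore enough to show that $k(\Sigma^4\mathcal O_{\mathcal E^{\rm or}}(-2e))=0$.

Let $G=SU(2)$, with maximal torus $T$ and standard representation $V$. Every closed abelian subgroup $H$ is conjugate to a subgroup of $T$. By [GM23, Section 3], the assignment $G/H\mapsto\mathrm{Hom}(H^\vee,\mathcal E^{\rm or})$ is a functor on the $\infty$-category of orbits with abelian isotropy. Here $H^\vee$ is the character group. Put
$$\mathcal D=\lim_{G/H}\mathrm{QCoh}(\mathrm{Hom}(H^\vee,\mathcal E^{\rm or})).$$

*Step 1: An invertible object.* The reduced $H$-equivariant elliptic cohomology sheaves of $S^V$ define an object $\mathcal F$ of $\mathcal D$, provided that their base change maps are equivalences. Every orbit maps to $G/T$, so it suffices to check this for inclusions $H\subset T$. After pushing forward along the affine map $\mathrm{Hom}(H^\vee,\mathcal E^{\rm or})\to\mathcal E^{\rm or}$, the base change map becomes the Künneth map for $T/H_+\wedge S^V$. This is an equivalence by [GM23, Theorem 8.1].

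As a real $T$-representation, $V\cong2\rho$. So $\mathcal F$ has the value $\mathcal O(-2e)$ at $G/T$ and is invertible. Its value at the free orbit is $\Sigma^{-4}\mathcal O$.

*Step 2: The unit map $\mathrm{TMF}\to\mathrm{End}_{\mathcal D}(\mathbf 1)$ is an equivalence.* This can be checked étale locally on $\mathcal M_{\rm ell}$. So let $E$ be the oriented elliptic curve over $R=\mathcal O^{\rm top}(U)$, with $U$ affine and with underlying curve in Weierstrass form. The coordinate $x$ exhibits the underlying curve as a flat double cover of $\mathbf P^1_U$, with involution $\iota=[-1]$.

Any two conjugations $H\to T$ agree up to inversion. Hence $x$ gives a compatible system of continuous maps $\mathrm{Hom}(H^\vee,E)\to\mathbf P^1_U$. For $W\subset\mathbf P^1_U$ open and a $G$-space $Y$ with abelian isotropy, define
$$F_W(Y)=\lim_{G/H\to Y}\Gamma\bigl(\mathrm{Hom}(H^\vee,E)|_W,\mathcal O\bigr).$$
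This is a sheaf in $W$ and takes colimits in $Y$ to limits. On $G\times_TY'$, with $Y'$ finite, it gives the sections over $x^{-1}W$ of the $T$-equivariant elliptic cohomology sheaf of $Y'_+$.

Now let $Y=G/T$. The realization of $Y^{\bullet+1}$ is the universal space for the family of abelian subgroups. We must therefore show that $\operatorname{Tot}F_{\mathbf P^1}(Y^{\bullet+1})\simeq R$.

Take $W=\operatorname{Spec}B_0$ so small that $x^{-1}W=\operatorname{Spec}B$, with $B$ free over $B_0$ on $1$ and an element $y$. The nonzerodivisor $\delta=y-\iota y$ cuts out the fixed scheme $E[2]$ of $\iota$. As a $T$-space, $Y$ is the unreduced suspension of $T/\{\pm1\}$. By Mayer–Vietoris, $F_W(Y^2)$ is even, with $\pi_0=B\times_{B/\delta}B$. The two projections $Y^2\to Y$ induce $b\mapsto(b,b)$ and $b\mapsto(b,\iota b)$. Together they give the isomorphism
$$B\otimes_{B_0}B=B[z]/((z-y)(z-\iota y))\cong B\times_{B/\delta}B .$$
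This ring is flat over $B$. The Künneth theorem thus identifies $\pi_*F_W(Y^{\bullet+1})$ with the Amitsur complex of $B_0\to B$, tensored with $\pi_*R$. By flat descent,
$$\pi_*\operatorname{Tot}F_W(Y^{\bullet+1})=B_0\otimes_{\pi_0R}\pi_*R.$$
Since $H^*(\mathbf P^1_U,\mathcal O)=\pi_0R$, the Čech spectral sequence for a finite cover by such $W$ finishes Step 2.

*Step 3.* By Step 2, evaluation at the free orbit is an equivalence on endomorphisms of the unit. It sends $\Sigma^4\mathcal F$ to the unit, so $k(\Sigma^4\mathcal F)=0$. Evaluating at $G/T$ gives $k(\Sigma^4\mathcal O(-2e))=0$. $\square$

### 5.3. Extension over the cusp

To pass from TMF to tmf, we use Rezk's logarithm. The idea of studying maps out of $H\mathbf Z$ through its fiber is standard; see for example [CL24, Section 3].

Let $B$ be a $K(1)$-local $E_\infty$-ring at a prime $p$, with $\pi_0B$ torsion-free. By [Rez06, Theorem 1.9], there is a natural map of spectra $\ell\colon\mathrm{gl}_1B\to B$ that induces $1-\theta$ on $\pi_nB=\widetilde B^0(S^n)$ for $n\ge1$. Here $\theta$ is the $K(1)$-local power operation, which satisfies
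$$\theta(xy)=x^p\theta(y)+y^p\theta(x)+p\,\theta(x)\theta(y).\tag{5.2}$$

**Proposition 5.3.** *The map $[H\mathbf Z,\Sigma^2g_{\rm Tmf}]\to[H\mathbf Z,\Sigma^2g_{\rm TMF}]$ is injective.*

*Proof.* The fiber of the map from $g_{\rm Tmf}$ to the product of its $p$-completions is rational and has $\pi_{-2}=0$. So it suffices to prove injectivity after completing at each prime $p$.

By (3.7), the spectra $g_R$ for $R=\mathrm{Tmf},\mathrm{TMF},\mathrm{KO}[[q]],\mathrm{KO}((q))$ form a pullback square of connective spectra. It is a pullback of spectra because $\pi_0g_{\mathrm{KO}((q))}=0$. Hence the cofiber of $(g_{\rm Tmf})^\wedge_p\to(g_{\rm TMF})^\wedge_p$ is
$$C=\operatorname{cofib}\bigl((g_{\mathrm{KO}[[q]]})^\wedge_p\to(g_{\mathrm{KO}((q))})^\wedge_p\bigr).$$
We will show that $[H\mathbf Z,\Sigma C]=0$.

Let $R$ be $\mathrm{KO}[[q]]$ or $\mathrm{KO}((q))$. Each $\pi_nR$ is torsion-free or killed by $2$, so $\pi_nR^\wedge_p$ is its ordinary $p$-adic completion. The $p$-completion $B$ of $(R^{\rm sf})^T$ is a $K(1)$-local $E_\infty$-ring with torsion-free $\pi_0$. It is augmented over $R^\wedge_p$, and its augmentation ideal $I_R$ is a free $R^\wedge_p$-module on a class $\xi$ of degree $1$. The fiber of $\mathrm{gl}_1B\to\mathrm{gl}_1R^\wedge_p$ is $(g_R)^\wedge_p$, so the logarithm restricts to
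$$\ell\colon(g_R)^\wedge_p\to I_R .$$

For $n\ge2$, every element of $\pi_nI_R$ is a product $y\xi$ with $y$ of positive degree. In $B^0(S^{n-1}\times S^1)$ we have $y^p=\xi^p=0$, so (5.2) gives $\theta(y\xi)=p\,\theta(y)\theta(\xi)$. The additive map $\theta$ thus sends the $p$-adically complete group $\pi_nI_R$ into $p\,\pi_nI_R$. Consequently $\ell=1-\theta$ is an isomorphism on $\pi_n$ for $n\ge2$.

Let $Q=\operatorname{cofib}(I_{\mathrm{KO}[[q]]}\to I_{\mathrm{KO}((q))})$ and let $F$ be the fiber of $\ell\colon C\to Q$. The maps defining $C$ and $Q$ are injective in homotopy, so $C\to Q$ is also an isomorphism on $\pi_n$ for $n\ge2$. Moreover, $C$ is $1$-connective, $\pi_0Q=0$, and $\pi_1C=\mathbf Z((q))^\wedge_p/\mathbf Z_p[[q]]$ is torsion-free. It follows that
$$\pi_{-1}F=0,\qquad\pi_1F\text{ is torsion-free},\qquad\pi_nF=0\quad(n\ge2).$$

Since $Q$ is $K(1)$-local and $H\mathbf Z$ is $K(1)$-acyclic, $[H\mathbf Z,\Sigma C]\cong[H\mathbf Z,\Sigma F]$. Only the groups $H^j(H\mathbf Z;\pi_{j-1}F)$ with $j=0,1,2$ can contribute to the latter. The integral homology of $H\mathbf Z$ in degrees $0,1,2$ is $\mathbf Z,0,\mathbf Z/2$. By the universal coefficient theorem, all three groups vanish. $\square$

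*Proof of Thm. 1.2.* Propositions 5.1 and 5.3 give $k(\mathcal L^{\otimes2})=2k_{\rm tmf}=0$. So there is a symmetric monoidal functor from $\mathbf Z$ to $\mathrm{tmf}^{\rm sf}$-modules sending $m$ to $\mathcal L^{\otimes2m}$. Composing with the lax symmetric monoidal functor $(-)^T$ gives a graded $E_\infty$-tmf-algebra with components $\mathrm{tjF}'_{2m}$. Its multiplication is the required one, because a monoidal functor out of $\mathbf N$ is determined by its value at $1$.

For (2), apply Section 5.1 to $Z=\mathrm{tmf}^{\rm sf}[\frac12]$. Multiplication by $2$ is an equivalence on $g(Z)$, and $k(\mathcal L)$ is the image of $k_{\rm tmf}$, which is killed by $2$. Thus $k(\mathcal L)=0$, and we conclude as before. $\square$

### 5.4. The obstruction at $p=2$

The failure of commutativity comes from a classical relation among power operations (cf. [BMMS86, Chapter V]).

**Lemma 5.4.** *If $B$ is an $E_3$-ring spectrum and $x\in\pi_dB$ with $d\equiv2\pmod4$, then $\eta x^2\in2\pi_{2d+1}B$.*

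*Proof.* The space of binary operations in the $E_3$-operad is $S^2$ with the antipodal action. So $x^2$ extends over the extended power $\Sigma^d\mathbf RP_d^{d+2}$. Since $d$ is even, the $(2d+1)$-skeleton of this spectrum is $S^{2d}\vee S^{2d+1}$, and the top cell attaches with degree $2$ to the second sphere. It attaches to the first sphere by $\eta$, because $\mathrm{Sq}^2$ acts on the bottom class by $\binom d2\equiv1\pmod 2$. Hence $\eta x^2+2y=0$ for some $y$. $\square$

*Proof of Thm. 1.3.* The class $a^2\in\pi_0\mathrm{TJF}_2$ is the bottom cell of $\mathrm{TMF}\wedge P^2$, and $P^2=S^0\cup e^4$. Since $\pi_3\mathrm{KO}((q))=0$, there is a TMF-linear map $\mathrm{TJF}_2\to\mathrm{KO}((q))$ sending $a^2$ to $1$. The element $\eta$ is not divisible by $2$ in $\pi_1\mathrm{KO}((q))_{(2)}$. So $\eta a^2$ is not divisible by $2$ in $\pi_1(\mathrm{TJF}_2)_{(2)}$, nor in $\pi_1(\mathrm{tjF}_2)_{(2)}$. In the grading by weight, $a$ has degree $-2$. Lemma 5.4 therefore proves (1).

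For (2), suppose that such a functor exists.

- If $j$ is odd, the symmetry of $(\Sigma^j\mathcal O(e))^{\otimes2}$ is $-1$, since that of $\mathcal O(e)^{\otimes 2}$ is the identity by [BM25, Theorem 3.3]. This already excludes an $E_2$-monoidal functor.
- If $j\equiv2\pmod4$, global sections give an $E_3$-ring $\bigoplus_m\Sigma^{jm}\mathrm{TJF}_m$ in which $a$ has degree $j$. This contradicts Lemma 5.4 as above.
- If $j\equiv0\pmod4$, pull back along $e$ and use $e^*\mathcal O(e)\simeq\Sigma^2\mathcal O$. We get an $E_3$-ring $\bigoplus_m\Sigma^{(j+2)m}\mathrm{TMF}$. Lemma 5.4, applied to its generator in degree $j+2$, gives $\eta\in2\pi_1\mathrm{TMF}$. Mapping to $\mathrm{KO}((q))$ shows that this is false. $\square$
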